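\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,a4wide,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\MRs}{\mathrm{MR}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hhp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pg}{\mathcal{P}_\gamma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathcal{L}_2(\ell^2,H)}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
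\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the LDP for the primitive equations]{A short proof of the large deviation principle for the 3D primitive equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Agresti and Theewis for the three-dimensional primitive equations with transport noise and turbulent pressure, in both the It\^o and the Stratonovich case. The skeleton equation is controlled through an $L^3$-estimate for the full horizontal velocity, with no splitting into barotropic and baroclinic modes. The large deviation bounds then follow from one stopped It\^o formula and a change of measure. The proof needs no global stochastic a priori estimate, no abstract large deviation theorem and no uniqueness for the stochastic equation.
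\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the large-scale motion of the ocean and the atmosphere under the hydrostatic approximation. We consider them on $\OO\coloneqq\Tor^2\times(-h,0)$, perturbed by a small transport noise. A model case is
\begin{equation}\label{eq:intro}
\left\{
\begin{aligned}
&\dd v-\Delta v\dd t=-\big[\nabla_\h P+(v\cdot\nabla_\h)v+w\partial_3v\big]\dd t
 +\sqrt\eps\,\textstyle\sum_{n\ge1}\big[(\phi_n\cdot\nabla)v-\nabla_\h\wt P_n\big]\circ\dd\beta^n_t,\\
&\dd\theta-\Delta\theta\dd t=-\big[(v\cdot\nabla_\h)\theta+w\partial_3\theta\big]\dd t
 +\sqrt\eps\,\textstyle\sum_{n\ge1}(\psi_n\cdot\nabla)\theta\circ\dd\beta^n_t,\\
&\Div_\h v+\partial_3w=0,\qquad \partial_3P+\theta=0,\qquad\partial_3\wt P_n=0,\\
&v(0)=v_0,\qquad\theta(0)=\theta_0.
\end{aligned}\right.
\end{equation}
Here $v$ and $w$ are the horizontal and vertical velocities, $\theta$ is the temperature, $P$ and $\wt P_n$ are pressures, and the $\beta^n$ are independent Brownian motions. The subscript $\h$ refers to the variables $x_1,x_2$. For a fixed $\alpha\in\R$, the boundary conditions are
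\begin{equation}\label{eq:bc}
\partial_3v=0,\ w=0\ \text{ on }\partial\OO,\qquad
\partial_3\theta(\cdot,-h)=\partial_3\theta(\cdot,0)+\alpha\theta(\cdot,0)=0.
\end{equation}

The deterministic theory goes back to Lions, Temam and Wang \cite{LTW}, and global strong solutions were constructed by Cao and Titi \cite{CT}. With transport noise, global well-posedness is due to Agresti, Hieber, Hussein and Saal \cite{AHHS}.

\subsection{Motivation and LDP}
A large deviation principle (LDP) gives the exponential rate, as $\eps\downarrow0$, of the probability that the solution follows a path other than the deterministic one. Agresti and Theewis \cite{AT} proved an LDP for \eqref{eq:intro} and for a more general system with It\^o noise. The purpose of this paper is to give a simpler proof of their results. For the model case, the statement is as follows.

\begin{theorem}[{\cite[Th.\ 1.1]{AT}}]\label{th:intro}
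Let $(\phi_n),(\psi_n)\in C^{1+\delta}(\OO;\ell^2)$ for some $\delta>0$. Suppose that $\Div\psi_n=0$, that $\phi_n^1,\phi_n^2$ do not depend on $x_3$, and that $\phi_n^3,\psi_n^3$ vanish on $\partial\OO$. Let $v_0\in H^1$ satisfy $\Div_\h\int_{-h}^0v_0\dd x_3=0$ and let $\theta_0\in L^2$. Then the solutions to \eqref{eq:intro}--\eqref{eq:bc} satisfy the LDP in the norm of $C([0,T];H^1\times L^2)\cap L^2(0,T;H^2\times H^1)$, with rate function
\[
I(u)=\inf\Big\{\frac12\int_0^T\|\varphi(t)\|_{\ell^2}^2\dd t:\ u=u^\varphi\Big\}.
\]
Here $u^\varphi$ solves the skeleton equation, in which $\sqrt\eps\circ\dd\beta_t^n$ is replaced by $\varphi_n(t)\dd t$.
\end{theorem}

The general results are Theorems \ref{th:ito} and \ref{th:strat}. They contain \cite[Th.\ 2.7 and 2.9]{AT}, with the same topology and the same rate function.

\subsection{Related literature}
Earlier LDPs for the 3D primitive equations are due to Dong, Zhai and Zhang \cite{DZZ} and to Slav\'ik \cite{Sl}. They do not cover transport of the full velocity. Jump noise was recently treated in \cite{SLS}. All these works follow the weak convergence approach, for which we refer to \cite{BD,MSZ}.

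The proof in \cite{AT} applies an abstract theorem of Theewis \cite{Th}, which is also based on that approach. The theorem asks for two global a priori estimates, one for the skeleton equation and one for a controlled stochastic equation. In \cite{AT} both come from a coupled estimate for the barotropic mode, the baroclinic mode and $\partial_3v$, and the stochastic one is revisited for Stratonovich noise.

Very recently, Theewis and Veraar \cite{TV26} used stopping arguments to remove the stochastic a priori estimate in an abstract $L^p$-setting with $p>2$. Their theorem assumes global well-posedness of both the stochastic and the skeleton equation, and it does not include the case $p=2$ needed here. For finite-dimensional diffusions, localization near the skeleton path goes back at least to \cite{Az}.

\subsection{Strategy and novelties}
The proof has three ingredients.

\emph{An $L^3$-estimate.} Without a control, one can estimate $\|v\|_{L^q}$ directly, because the pressure depends on two variables only. This is due to Cao, Li and Titi \cite[Prop.\ 3.1]{CLT}. A version for all $q>2$ is in \cite[\S2.1]{Ka}, and a related argument is in \cite{KZ}. We show that for $q=3$ the estimate still closes in the presence of the transport control and the turbulent pressure. The key step is to move the derivative in the control term onto the pressure part of the test function $|v|v$, which is again two-dimensional. The exponent $3$ is small enough for the rough coefficients of the turbulent pressure, and large enough to give the Serrin-type bound $v\in L^3(0,T;L^9)$. The bounds for $\partial_3v$ and $\nabla v$ then follow one after the other, as in \cite{CT}.

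\emph{Stopping near the skeleton.} As in \cite{MSZ}, we compare the controlled stochastic solution with the skeleton solution for the same control. We stop when their distance reaches $1$, so that the deterministic bound applies to both; compare \cite{TV26}. Up to that time, the It\^o and Stratonovich corrections are errors of order $\eps$, whatever their structure.

\emph{Conditioning.} Conditioning on an event of probability $p$ adds to the noise a drift of mean energy at most $\log(1/p)$. This is F\"ollmer's drift \cite{Fo}, and we include L\'eonard's short construction of it \cite{Le}. It gives the upper bound in a few lines, while the lower bound is the usual Cameron--Martin argument. The relation of this entropy viewpoint to variational formulas and to large deviations is well known, see \cite{Leh,Ma}.

The new points are the $L^3$-estimate for the controlled system and the resulting direct proof. We keep the functional setting of \cite{AHHS,AT}, but quote none of their estimates. Apart from textbook facts, we use only the three classical results stated in Appendix \ref{app}.

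\section{Preliminaries, assumptions and main result}

\subsection{Notation}
We fix $T>0$. The sequence $W=(\beta^n)_{n\ge1}$ is viewed as an $\ell^2$-cylindrical Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$. We write $\|\cdot\|_p$ for the norm of $L^p(\OO)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\OO)$. The symbol $|\cdot|$ denotes the Euclidean or the $\ell^2$-norm. Sequences are written without their index, so that $\phi=(\phi_n)_{n\ge1}$ and $\|\phi\|_p=\|\phi\|_{L^p(\OO;\ell^2)}$. For a control $\varphi$ we put $\|\varphi\|\coloneqq\|\varphi\|_{L^2(0,T;\ell^2)}$.

The vertical average of $k$ is $\bar k\coloneqq\frac1h\int_{-h}^0k\dd x_3$. Functions on $\Tor^2$ are regarded as $x_3$-independent functions on $\OO$. Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $T$, the domain, the coefficients and the initial datum. Other dependences are shown by subscripts.

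\subsection{Preliminaries}
The hydrostatic Helmholtz projection is $\hhp\coloneqq1-\Q$, where
\[
\Q k\coloneqq\nabla_\h\Delta_\h^{-1}\Div_\h\bar k .
\]
Both operators are orthogonal projections in $L^2(\OO;\R^2)$. By the boundedness of the Riesz transforms on $\Tor^2$, they are bounded on $L^p$ and $W^{1,p}$ for $1<p<\infty$, also for $\ell^2$-valued functions. Note that $\Q k$ does not depend on $x_3$. Put
\[
\mathbb L^2\coloneqq\hhp L^2(\OO;\R^2),\qquad
\mathbb H^1\coloneqq H^1\cap\mathbb L^2,\qquad
\mathbb H^2_{\rm N}\coloneqq\{v\in H^2\cap\mathbb L^2:\partial_3v=0\text{ on }\partial\OO\}.
\]
Expansion in Fourier and cosine series shows that $1-\Delta\colon\mathbb H^2_{\rm N}\to\mathbb L^2$ is an isomorphism. We use the Gelfand triple
\[
V\coloneqq\mathbb H^2_{\rm N}\times H^1,\qquad H\coloneqq\mathbb H^1\times L^2,\qquad V^*=\mathbb L^2\times(H^1)^*,
\]
with
\[
\|(v,\theta)\|_H^2\coloneqq\|v\|_{H^1}^2+C_0\|\theta\|_2^2,\qquad
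\langle(f,\chi),(v,\theta)\rangle=(f,(1-\Delta)v)+C_0\,\chi(\theta).
\]
The weight $C_0$ is chosen in Lemma \ref{lem:coer}. For a compact interval $J$, let
\[
\MRs(J)\coloneqq C(J;H)\cap L^2(J;V),\qquad S(J)\coloneqq L^2(J;V^*)+L^1(J;H),
\]
with the usual norms of an intersection and a sum.

For $v\in\mathbb H^2_{\rm N}$, the vertical and the full velocity are
\[
w(v)\coloneqq-\int_{-h}^{x_3}\Div_\h v\dd\zeta,\qquad U(v)\coloneqq(v,w(v)).
\]
The field $U(v)\in H^1$ is divergence free and tangent to $\partial\OO$.

We will use the interpolation, Agmon and trace inequalities, and two Sobolev embeddings on $\Tor^2$:
\begin{gather}
\|k\|_p\lesssim\|k\|_2^{1-s}\|k\|_{H^1}^{s}\quad\big(2\le p\le6,\ s=\tfrac32-\tfrac3p\big),\qquad
\|k\|_\infty\lesssim\|k\|_{H^1}^{1/2}\|k\|_{H^2}^{1/2},\label{eq:GN}\\
\|k\|_{L^1(\partial\OO)}\lesssim\|k\|_{W^{1,1}},\qquad
\|k\|_{L^2(\partial\OO)}^2\lesssim\|k\|_2\|k\|_{H^1},\label{eq:trace}\\
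\|\bar k\|_3\lesssim\|k\|_{W^{1,6/5}},\qquad\|\bar k\|_6\lesssim\|k\|_{W^{1,3/2}}.\label{eq:2D}
\end{gather}
We also need the standard anisotropic estimate
\begin{equation}\label{eq:aniso}
\big\||U(v)||k|\big\|_2\lesssim\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}\|k\|_2^{1/2}\|k\|_{H^1}^{1/2}.
\end{equation}
For the component $v$ it follows from \eqref{eq:GN}. For $w(v)$, the inequalities of H\"older and Minkowski give $\|w(v)k\|_2\lesssim\|\nabla v\|_{L^2(-h,0;L^4(\Tor^2))}\|k\|_{L^2(-h,0;L^4(\Tor^2))}$, and one applies Ladyzhenskaya's inequality on $\Tor^2$ to both factors.

\begin{definition}
Random variables $(Y^\eps)$ in a Polish space $\mathcal E$ satisfy the \emph{LDP} with rate function $I\colon\mathcal E\to[0,\infty]$ if the sets $\{I\le s\}$, $s<\infty$, are compact and
\[
\liminf_{\eps\downarrow0}\eps\log\Prob(Y^\eps\in\mathcal G)\ge-\inf_{\mathcal G}I,\qquad
\limsup_{\eps\downarrow0}\eps\log\Prob(Y^\eps\in\mathcal C)\le-\inf_{\mathcal C}I
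\]
for all open $\mathcal G\subset\mathcal E$ and all closed $\mathcal C\subset\mathcal E$.
\end{definition}

\subsection{Primitive equations reformulation and solution notion}
After the pressures are eliminated with $\hhp$, the It\^o system of \cite{AHHS,AT} reads
\begin{equation}\label{eq:PE}
\left\{\begin{aligned}
&\dd v-\Delta v\dd t=\hhp\big[-(U(v)\cdot\nabla)v+\J\theta+\Pg(v)+F_v\big]\dd t
 +\sqrt\eps\,\textstyle\sum_n\hhp\sigma_n(v)\dd\beta^n_t,\\
&\dd\theta-\Delta_{\rm R}\theta\dd t=\big[-\Div(\theta U(v))+F_\theta\big]\dd t
 +\sqrt\eps\,\textstyle\sum_n\rho_n(v,\theta)\dd\beta^n_t,\\
&(v,\theta)(0)=u_0\coloneqq(v_0,\theta_0).
\end{aligned}\right.
\end{equation}
The noise coefficients, the buoyancy term and the turbulent pressure term are
\begin{align*}
\sigma_n(v)&\coloneqq(\phi_n\cdot\nabla)v+G_{v,n},&
\rho_n(v,\theta)&\coloneqq(\psi_n\cdot\nabla)\theta+G_{\theta,n},\\
\J\theta&\coloneqq\nabla_\h\int_{-h}^{x_3}\kappa\theta\dd\zeta,&
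\Pg(v)&\coloneqq\sum_n\gamma_n\Q\sigma_n(v).
\end{align*}
Here $\phi_n,\psi_n\in\R^3$, $\gamma_n\in\R^{2\times2}$ and $\kappa\in\R$ are functions of $(t,x)$. The maps $F_v,F_\theta,G_\theta$ are evaluated at $(t,x,v,\theta,\nabla v)$, and $G_v$ is evaluated at $(t,x,v)$. The temperature equation is understood weakly: for $\chi\in H^1$,
\[
(\Delta_{\rm R}\theta)(\chi)\coloneqq-(\nabla\theta,\nabla\chi)-\alpha\int_{\Tor^2}(\theta\chi)(\cdot,0)\dd x_\h,\qquad
\Div(\theta U)(\chi)\coloneqq-(\theta U,\nabla\chi).
\]

\begin{assumption}\label{ass}
All coefficients are Borel measurable. There are $M,\delta>0$ and $0\le\Xi\in L^2((0,T)\times\OO)$ such that the following hold for all $t\in[0,T]$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{a:reg} The norms $\|\phi\|_{W^{1,3+\delta}}$, $\|\gamma\|_{3+\delta}$, $\|\psi\|_\infty$, $\|\kappa\|_{L^\infty(\Tor^2;L^2(-h,0))}$ and $\|\nabla_\h\kappa\|_{L^{2+\delta}(\Tor^2;L^2(-h,0))}$ are at most $M$.
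\item\label{a:x3} The functions $\phi_n^1$, $\phi_n^2$ and $\gamma_n$ do not depend on $x_3$.
\item\label{a:F} Each $\Psi\in\{F_v,F_\theta,G_\theta\}$ satisfies $|\Psi(t,x,y,\zeta,Z)|\le M(\Xi(t,x)+|y|+|\zeta|+|Z|)$ and
\begin{align*}
|\Psi(t,x,y,\zeta,Z)-\Psi(t,x,y',\zeta',Z')|
&\le M(1+|y|^4+|y'|^4)|y-y'|\\
&\quad+M(1+|\zeta|^{2/3}+|\zeta'|^{2/3})|\zeta-\zeta'|\\
&\quad+M(1+|Z|^{2/3}+|Z'|^{2/3})|Z-Z'|.
\end{align*}
\item\label{a:G} Each $G_{v,n}(t,x,y)$ is $C^1$ in $(x,y)$, with $|G_v|+|\nabla_xG_v|\le M(\Xi+|y|)$ and $|\nabla_yG_v|\le M$.
\end{enumerate}
\end{assumption}

For $\varphi\in L^2(0,T;\ell^2)$, the \emph{skeleton equation} is
\begin{equation}\label{eq:skel}
\left\{\begin{aligned}
&v'-\Delta v=\hhp\big[-(U(v)\cdot\nabla)v+\J\theta+\Pg(v)+F_v+\textstyle\sum_n\varphi_n\sigma_n(v)\big],\\
&\theta'-\Delta_{\rm R}\theta=-\Div(\theta U(v))+F_\theta+\textstyle\sum_n\varphi_n\rho_n(v,\theta),\\
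&(v,\theta)(0)=u_0.
\end{aligned}\right.
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{eq:PE} is a progressively measurable process with paths in $\MRs(0,T)$ which a.s.\ satisfies the time-integrated equation in $V^*$. Solutions to \eqref{eq:skel} and to the other equations below are defined in the same way.
\end{definition}

\begin{theorem}\label{th:ito}
Let Assumption \ref{ass} hold and let $u_0\in H$. Then \eqref{eq:skel} has a unique solution $u^\varphi$ for every $\varphi\in L^2(0,T;\ell^2)$. If $Y^\eps$ is a solution to \eqref{eq:PE} for each $\eps\in(0,1]$, then $(Y^\eps)$ satisfies the LDP on $\MRs(0,T)$ with rate function
\begin{equation}\label{eq:rate}
I(u)\coloneqq\inf\big\{\tfrac12\|\varphi\|^2:\varphi\in L^2(0,T;\ell^2),\ u^\varphi=u\big\},\qquad\inf\varnothing\coloneqq\infty.
\end{equation}
\end{theorem}

\subsection{The case of Stratonovich noise}

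\begin{assumption}\label{ass:strat}
Assumption \ref{ass} holds with $\gamma=0$, $G_v=0$ and $G_\theta=0$. In addition, $\phi$ and $\psi$ do not depend on time, $\Div\psi\in L^{3+\delta}(\OO;\ell^2)$, and $\phi^3_n=\psi_n^3=0$ on $\partial\OO$.
\end{assumption}

As usual, the Stratonovich version of \eqref{eq:PE} means the It\^o equation with the additional drift $\eps L_{\rm S}(v,\theta)$, where
\begin{equation}\label{eq:LS}
L_{\rm S}(v,\theta)\coloneqq\frac12\sum_n\Big(\hhp\big[(\phi_n\cdot\nabla)\hhp[(\phi_n\cdot\nabla)v]\big],\ (\psi_n\cdot\nabla)^2\theta\Big).
\end{equation}
The last entry is the functional $\chi\mapsto-(\psi_n\cdot\nabla\theta,\Div(\chi\psi_n))$ on $H^1$.

\begin{theorem}\label{th:strat}
Let Assumption \ref{ass:strat} hold and let $u_0\in H$. If $Y^\eps$ is a solution to the Stratonovich version of \eqref{eq:PE} for each $\eps\in(0,1]$, then $(Y^\eps)$ satisfies the LDP on $\MRs(0,T)$ with rate function \eqref{eq:rate}.
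\end{theorem}

\begin{remark}
The hypotheses of \cite[Th.\ 2.7]{AT} imply Assumption \ref{ass}. They also include stochastic parabolicity and local Lipschitz bounds for the derivatives of $G_v$, which we do not use. The hypotheses of \cite[Th.\ 2.9]{AT}, and those of Theorem \ref{th:intro}, imply Assumption \ref{ass:strat}. In each of these cases the solutions $Y^\eps$ exist and are unique by \cite[Th.\ 3.6 and 8.5]{AHHS}. That result supplies the processes to which our theorems apply, and plays no part in the proofs.

Definition \ref{def:sol} agrees with the $L^2$-strong-weak solutions of \cite{AT}. Those are continuous in $H$ by Lemma \ref{lem:itoformula}. Conversely, the integrability of the nonlinear terms required in \cite{AT} follows from the bounds proved for Lemma \ref{lem:lip}.
\end{remark}

\section{Proof of the LDP -- case of It\^o noise}\label{sec:LDP}

For $u=(v,\theta)\in V$ and $\xi\in\ell^2$ we define, suppressing the time variable,
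\begin{gather*}
Au\coloneqq(-\Delta v-\hhp\J\theta,\,-\Delta_{\rm R}\theta),\\
F(u)\coloneqq\big(\hhp[-(U(v)\cdot\nabla)v+\Pg(v)+F_v],\,-\Div(\theta U(v))+F_\theta\big),\\
B_v(u)\xi\coloneqq\Big(\sum_n\xi_n\hhp\sigma_n(v),\,0\Big),\qquad
B_\theta(u)\xi\coloneqq\Big(0,\,\sum_n\xi_n\rho_n(v,\theta)\Big).
\end{gather*}
Put $B\coloneqq B_v+B_\theta$ and $F^\varphi(u)\coloneqq F(u)+B(u)\varphi$. Then \eqref{eq:skel} reads $u'+Au=F^\varphi(u)$. We fix an arbitrary $L\in\mathcal L(V,V^*)$ and consider
\begin{equation}\label{eq:SEE}
\dd Y+AY\dd t=\big[F(Y)+\eps LY\big]\dd t+\sqrt\eps B(Y)\dd W,\qquad Y(0)=u_0.
\end{equation}
Theorem \ref{th:ito} is the case $L=0$ of the following statement.

\begin{theorem}\label{th:L}
Theorem \ref{th:ito} holds with \eqref{eq:SEE} in place of \eqref{eq:PE}.
\end{theorem}

We first record some direct consequences of Assumption \ref{ass}. Let
\[
N\coloneqq\|\Xi(t)\|_2+\|v\|_{H^1}+\|\theta\|_{H^1}.
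\]
Since $H^1\hookrightarrow L^p(\Tor^2;L^2(-h,0))$ for all $p<\infty$, H\"older's inequality gives $\|\J\theta\|_2\lesssim\|\theta\|_{H^1}$. Since $W^{1,3+\delta}\hookrightarrow L^\infty$, we have $\|\phi\|_\infty\lesssim1$ and
\begin{equation}\label{eq:phi}
\|(\phi\cdot\nabla)v\|_{H^1}\lesssim\|\phi\|_\infty\|v\|_{H^2}+\|\nabla\phi\|_3\|\nabla v\|_6\lesssim\|v\|_{H^2}.
\end{equation}
Together with the growth conditions and the chain rule for $G_v(t,\cdot,v)$, this yields
\begin{equation}\label{eq:growth}
\|\J\theta\|_2+\|F_v\|_2+\|F_\theta\|_2+\|\sigma\|_2+\|\rho\|_2+\|G_v\|_{H^1}\lesssim N,\qquad
\|\sigma\|_{H^1}\lesssim N+\|v\|_{H^2}.
\end{equation}
Finally, define $r\in(2,6)$ by $\frac1r+\frac1{3+\delta}=\frac12$. By \eqref{eq:GN} and Young's inequality,
\begin{equation}\label{eq:r}
\|k\|_r\le\eta\|k\|_{H^1}+C_\eta\|k\|_2\qquad\text{for every }\eta>0.
\end{equation}
H\"older's inequality, the boundedness of $\Q$ on $L^r$ and Assumption \ref{ass}\ref{a:G} give
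\begin{equation}\label{eq:Pg}
\|\Pg(v_1)-\Pg(v_2)\|_2\lesssim\|v_1-v_2\|_{W^{1,r}},\qquad
\|\Pg(0)\|_2\lesssim\|G_v(t,\cdot,0)\|_{H^1}\lesssim\|\Xi(t)\|_2 .
\end{equation}

As in \cite{AT}, a large weight $C_0$ absorbs the coupling term $\J\theta$.

\begin{lemma}[Coercivity of the linear part]\label{lem:coer}
The operators $A(t)\in\mathcal L(V,V^*)$ are uniformly bounded. If $C_0$ is large enough, then $\langle Au,u\rangle\ge c\|u\|_V^2-C\|u\|_H^2$ for all $u\in V$.
\end{lemma}

\begin{proof}
Boundedness follows from the bound for $\J$ and from \eqref{eq:trace}. The same two facts and Young's inequality give, with constants independent of $C_0$,
\begin{align*}
(-\Delta v-\hhp\J\theta,(1-\Delta)v)&\ge\tfrac12\|(1-\Delta)v\|_2^2-\|v\|_{H^1}^2-C_1\|\theta\|_{H^1}^2,\\
-(\Delta_{\rm R}\theta)(\theta)&\ge\tfrac12\|\theta\|_{H^1}^2-C\|\theta\|_2^2.
\end{align*}
Take $C_0\coloneqq2C_1+1$.
\end{proof}

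\begin{lemma}[Growth and local Lipschitz estimates]\label{lem:lip}
We have
\begin{equation}\label{eq:B}
\|F(0)\|_{V^*}\lesssim\|\Xi(t)\|_2,\qquad\|B(u)\|_{\HS}\lesssim\|\Xi(t)\|_2+\|u\|_V.
\end{equation}
Let $u_1,u_2\in V$ satisfy $\|u_i\|_H\le R$, and put $\hat u\coloneqq u_1-u_2$ and $a\coloneqq1+\|u_1\|_V+\|u_2\|_V$. Then, for all $\eta>0$ and $\xi\in\ell^2$,
\begin{align*}
\|F(u_1)-F(u_2)\|_{V^*}&\le\eta\|\hat u\|_V+C_{R,\eta}\,a\|\hat u\|_H,\\
\|(B_v(u_1)-B_v(u_2))\xi\|_{V^*}&\le C|\xi|\|\hat u\|_H,\\
\|(B_\theta(u_1)-B_\theta(u_2))\xi\|_{H}&\le C_R|\xi|\big(\|\hat u\|_V+a\|\hat u\|_H\big).
\end{align*}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:B} follow from \eqref{eq:growth} and \eqref{eq:Pg}. Write $\hat u=(\hat v,\hat\theta)$ and $[\hat u]\coloneqq\|\hat u\|_H^{1/2}\|\hat u\|_V^{1/2}$. By \eqref{eq:GN},
\[
\|\hat v\|_\infty+\|\nabla\hat v\|_3+\|\hat\theta\|_3\lesssim[\hat u],\qquad
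\big\||v_i|^4\big\|_2\le\|v_i\|_6^3\|v_i\|_\infty\le C_R\,a^{1/2},
\]
and, for $k\in\{\theta_i,\nabla v_i\}$,
\[
\big\||k|^{2/3}\big\|_6=\|k\|_4^{2/3}\lesssim\|k\|_2^{1/6}\|k\|_{H^1}^{1/2}\le C_R\,a^{1/2}.
\]
By Assumption \ref{ass}\ref{a:F} and H\"older's inequality, the differences of $F_v$, $F_\theta$ and $G_\theta$ at $u_1$ and $u_2$ are therefore bounded in $L^2$ by
\[
C_R\,a^{1/2}[\hat u]\le\eta\|\hat u\|_V+C_{R,\eta}\,a\|\hat u\|_H.
\]
By \eqref{eq:aniso}, the same holds for the differences of the bilinear terms $(U(v)\cdot\nabla)v$ and $\theta U(v)$. The term $\Pg$ is covered by \eqref{eq:r} and \eqref{eq:Pg}. It remains to note that $\|\sigma(v_1)-\sigma(v_2)\|_2\lesssim\|\hat v\|_{H^1}$ and $\|(\psi\cdot\nabla)\hat\theta\|_2\lesssim\|\hat\theta\|_{H^1}$.
\end{proof}

The next lemma will give uniqueness, continuity in the control, and the stochastic estimate.

\begin{lemma}[Stability]\label{lem:stab}
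Let $\tau\le T$, and let $u_1,u_2\in\MRs(0,\tau)$ and $\varphi\in L^2(0,\tau;\ell^2)$ have norms at most $R$. Put $\hat u\coloneqq u_1-u_2$ and
\begin{equation}\label{eq:e}
e(t)\coloneqq\|\hat u(t)\|_H^2-2\int_0^t\big\langle-A\hat u+F^\varphi(u_1)-F^\varphi(u_2),\hat u\big\rangle\dd s .
\end{equation}
Then $\|\hat u\|_{\MRs(0,\tau)}^2\le C_R\sup_{t\le\tau}|e(t)|$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:coer}, Lemma \ref{lem:lip} with a small $\eta$, and Young's inequality give
\[
\|\hat u(t)\|_H^2+c\int_0^t\|\hat u\|_V^2\dd s\le e(t)+C_R\int_0^t(a^2+|\varphi|^2)\|\hat u\|_H^2\dd s.
\]
Since $\int_0^\tau(a^2+|\varphi|^2)\dd s\le C_R$, Gr\"onwall's inequality proves the claim.
\end{proof}

The following two propositions are proved in Sections \ref{sec:skel} and \ref{sec:control}.

\begin{proposition}\label{prop:skel}
For every $\varphi\in L^2(0,T;\ell^2)$, equation \eqref{eq:skel} has a unique solution $u^\varphi$. For every $K$, we have $\sup_{\|\varphi\|\le K}\|u^\varphi\|_{\MRs(0,T)}<\infty$. If $\varphi^j\to\varphi$ weakly in $L^2(0,T;\ell^2)$, then $u^{\varphi^j}\to u^\varphi$ in $\MRs(0,T)$.
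\end{proposition}

\begin{proposition}\label{prop:control}
Let $\eps,\lambda\in(0,1]$ and $K\ge0$. On any filtered probability space with a cylindrical Brownian motion $W$, let $\varphi$ be a predictable process with paths in $L^2(0,T;\ell^2)$, and let $X$ be a solution to
\begin{equation}\label{eq:control}
\dd X+AX\dd t=\big[F^\varphi(X)+\eps LX\big]\dd t+\sqrt\eps B(X)\dd W,\qquad X(0)=u_0.
\end{equation}
Then, with $u^\varphi$ defined pathwise,
\[
\Prob\big(\|\varphi\|\le K,\ \|X-u^\varphi\|_{\MRs(0,T)}\ge\lambda\big)\le C_K\lambda^{-2}\sqrt\eps .
\]
The constant $C_K$ does not depend on $\eps$, $\lambda$, $\varphi$, $X$ or the probability space.
\end{proposition}

We will apply Proposition \ref{prop:control} after a change of measure. Suppose that $\wt\Prob\ll\Prob$, and that
\begin{equation}\label{eq:shift}
\wt W\coloneqq W-\eps^{-1/2}\int_0^\cdot\varphi\dd s
\end{equation}
is a cylindrical Brownian motion under $\wt\Prob$, where $\varphi$ is predictable and $\|\varphi\|<\infty$ $\wt\Prob$-a.s. We add the $\wt\Prob$-null sets to the filtration. The identity $\int g\dd W=\int g\dd\wt W+\eps^{-1/2}\int g\varphi\dd s$ is clear for elementary $g$. It extends to $g=B(Y^\eps)$ by approximation, because convergence in $\Prob$-probability implies convergence in $\wt\Prob$-probability. Hence, under $\wt\Prob$, a solution $Y^\eps$ to \eqref{eq:SEE} solves \eqref{eq:control} with noise $\wt W$.

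\begin{proof}[\textbf{Proof of Theorems \ref{th:L} and \ref{th:ito}}]
\emph{Sublevel sets.} Closed balls of $L^2(0,T;\ell^2)$ are weakly sequentially compact. By Proposition \ref{prop:skel}, the sets $\mathcal K_s\coloneqq\{u^\varphi:\frac12\|\varphi\|^2\le s\}$ are therefore compact. So is $\{I\le s\}=\bigcap_{s'>s}\mathcal K_{s'}$.

\emph{Lower bound.} Let $\mathcal G$ be open and let $\varphi$ be a deterministic control with $u^\varphi\in\mathcal G$. By the Cameron--Martin theorem, \eqref{eq:shift} is a cylindrical Brownian motion under an equivalent measure $\wt\Prob$ with
\[
\frac{\mathrm d\Prob}{\mathrm d\wt\Prob}=\exp\Big(-\frac{\|\varphi\|^2}{2\eps}-\frac1{\sqrt\eps}\int_0^T\varphi\dd\wt W\Big).
\]
Proposition \ref{prop:control} gives $\wt\Prob(Y^\eps\in\mathcal G)\ge\frac34$ for small $\eps$. By symmetry, $\wt\Prob(\int_0^T\varphi\dd\wt W\le0)\ge\frac12$. Integrating the density over the intersection of these two events, we obtain
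\[
\Prob(Y^\eps\in\mathcal G)\ge\tfrac14\exp\big(-\|\varphi\|^2/(2\eps)\big).
\]
Take logarithms, let $\eps\downarrow0$ and optimize over $\varphi$.

\emph{Upper bound.} Let $\mathcal C$ be closed. We may assume that $\inf_{\mathcal C}I>0$, and we fix $0<s<\inf_{\mathcal C}I$. The compact set $\mathcal K_s$ does not meet $\mathcal C$, so their distance is at least some $\lambda\in(0,1]$.

It suffices to consider those $\eps$ for which $p\coloneqq\Prob(Y^\eps\in\mathcal C)>0$. Let $\wt\Prob\coloneqq\Prob(\,\cdot\mid Y^\eps\in\mathcal C)$. By Lemma \ref{lem:cond}, there is a predictable $\varphi$ such that \eqref{eq:shift} is a cylindrical Brownian motion under $\wt\Prob$ and $\frac12\wt\E\|\varphi\|^2\le-\eps\log p$. Under $\wt\Prob$ we have $Y^\eps\in\mathcal C$ a.s., so $\frac12\|\varphi\|^2\le s$ forces $\|Y^\eps-u^\varphi\|_{\MRs(0,T)}\ge\lambda$. Proposition \ref{prop:control} with $K=\sqrt{2s}$ now gives
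\[
-\eps\log p\ \ge\ s\,\wt\Prob\big(\tfrac12\|\varphi\|^2>s\big)\ \ge\ s\big(1-C_K\lambda^{-2}\sqrt\eps\big).
\]
Let $\eps\downarrow0$ and then $s\uparrow\inf_{\mathcal C}I$.
\end{proof}

\section{Skeleton equation}\label{sec:skel}

This section contains the proof of Proposition \ref{prop:skel}. In Subsections \ref{sub:L2}--\ref{sub:H1} we assume that $\|\varphi\|\le K$ and that $u=(v,\theta)\in\MRs(0,\tau)$ solves \eqref{eq:skel} on $[0,\tau]$ for some $\tau\le T$. We show that
\begin{equation}\label{eq:apriori}
\|u\|_{\MRs(0,\tau)}\le C_K,
\end{equation}
with $C_K$ independent of $\tau$. Lemma \ref{lem:lip} gives $u'\in S(0,\tau)$, so the quadratic energy identities below are justified by Lemma \ref{lem:itoformula}. We abbreviate
\[
U\coloneqq U(v),\qquad f\coloneqq\J\theta+F_v,\qquad b\coloneqq\sum_n\varphi_n\phi_n,\qquad g\coloneqq\sum_n\varphi_nG_{v,n}.
\]
The velocity equation becomes
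\begin{equation}\label{eq:v}
v'-\Delta v=\hhp\big[-(U\cdot\nabla)v+(b\cdot\nabla)v+f+g+\Pg(v)\big].
\end{equation}
By \eqref{eq:growth} and Assumption \ref{ass}\ref{a:reg},
\begin{equation}\label{eq:data}
\|f\|_2\lesssim N,\qquad\|g\|_{H^1}\lesssim|\varphi|N,\qquad\|b\|_\infty+\|\nabla b\|_2\lesssim|\varphi|.
\end{equation}

\subsection{$L^2$-estimates for the velocity and temperature}\label{sub:L2}
Let $E\coloneqq(\|v\|_2^2+\|\theta\|_2^2)^{1/2}$ and test \eqref{eq:skel} with $(v,\theta)$ in $L^2$. The convective terms vanish, since $U$ is divergence free and tangent to the boundary. By \eqref{eq:growth} and \eqref{eq:trace},
\[
\frac12\ddt E^2+\|\nabla v\|_2^2+\|\nabla\theta\|_2^2\le C(1+|\varphi|)NE+\|\gamma\|_{3+\delta}\|\sigma\|_2\|v\|_r .
\]
By \eqref{eq:r}, the last term is at most $\eta N^2+C_\eta NE$. Young's inequality therefore gives
\[
\ddt E^2+cN^2\le C\|\Xi\|_2^2+C(1+|\varphi|^2)E^2,
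\]
and Gr\"onwall's inequality yields
\begin{equation}\label{eq:N}
\int_0^\tau N^2\dd t\le C_K.
\end{equation}

\subsection{$L^3$-estimate for the velocity}\label{sub:L3}
Put
\[
\mu\coloneqq\|v\|_3,\qquad D\coloneqq\Big(\int_\OO|v|\big(|v|^2+|\nabla v|^2\big)\dd x\Big)^{1/2},\qquad m\coloneqq|v|v,\qquad q\coloneqq\Q m.
\]
H\"older's inequality gives
\begin{equation}\label{eq:powers}
\big\||v|^2\big\|_{W^{1,6/5}}\lesssim\mu N,\qquad
\|m\|_{W^{1,3/2}}\lesssim\mu^{1/2}D,\qquad
\big\||v|^3\big\|_{W^{1,1}}\lesssim\mu^{3/2}D.
\end{equation}
Since $q=\bar q$, it follows from \eqref{eq:2D} and $W^{1,3/2}(\OO)\hookrightarrow L^2(\OO)$ that
\begin{equation}\label{eq:q}
\|m\|_2+\|\bar m\|_6+\|q\|_6+\|\nabla q\|_{3/2}\lesssim\mu^{1/2}D,\qquad
\|q\|_{3/2}\lesssim\|m\|_{3/2}=\mu^2.
\end{equation}

We have $v\in W^{1,1}(0,\tau;L^2)$ and $m\in C([0,\tau];L^2)$. The chain rule at a.e.\ fixed $x$ and Fubini's theorem show that $\mu^3$ is absolutely continuous, with derivative $3(v',m)$. Moreover,
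\[
-(\Delta v,m)=(\nabla v,\nabla m)\ge D^2-\mu^3,\qquad
((U\cdot\nabla)v,m)=\frac13\int_\OO U\cdot\nabla|v|^3\dd x=0.
\]
Testing \eqref{eq:v} with $m$ and using $\hhp m=m-q$, we obtain
\begin{equation}\label{eq:L3}
\frac13\ddt\mu^3+D^2\le\mu^3+((U\cdot\nabla)v,q)+((b\cdot\nabla)v,m-q)+(f+g+\Pg(v),m-q).
\end{equation}
We bound the three inner products in turn.

\emph{Convection.} Integrate by parts and use $\partial_3q=0$. By \eqref{eq:2D}, \eqref{eq:powers} and \eqref{eq:q},
\[
|((U\cdot\nabla)v,q)|=|(v,(v\cdot\nabla_\h)q)|\le\big\|\overline{|v|^2}\big\|_3\|\nabla q\|_{3/2}\lesssim N\mu^{3/2}D.
\]

\emph{Transport control.} First, $|((b\cdot\nabla)v,m)|\lesssim|\varphi|\int_\OO|v|^2|\nabla v|\dd x\le|\varphi|\mu^{3/2}D$. In the term with $q$ we again integrate by parts:
\[
|((b\cdot\nabla)v,q)|\le\|b\|_\infty\|v\|_3\|\nabla q\|_{3/2}+\|\Div b\|_2\|v\|_3\|q\|_6+\|b\|_\infty\int_{\partial\OO}|v||q| .
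\]
The first two terms are at most $C|\varphi|\mu^{3/2}D$, by \eqref{eq:data} and \eqref{eq:q}. The same bound holds for the third. Indeed, since $q$ does not depend on $x_3$, Young's inequality, \eqref{eq:trace} and \eqref{eq:powers} give
\[
\int_{\partial\OO}|v||q|\le\int_{\partial\OO}\big(|v|^3+|q|^{3/2}\big)
\lesssim\big\||v|^3\big\|_{W^{1,1}}+\|q\|_{3/2}^{3/2}\lesssim\mu^{3/2}D+\mu^3\le2\mu^{3/2}D.
\]

\emph{Forces and turbulent pressure.} By \eqref{eq:data} and \eqref{eq:q},
\[
|(f,m-q)|\le\|f\|_2\|m\|_2\lesssim N\mu^{1/2}D,\qquad
|(g,m-q)|\le\|g\|_3\|m-q\|_{3/2}\lesssim|\varphi|N\mu^2.
\]
By Assumption \ref{ass}\ref{a:x3}, $\Pg(v)$ does not depend on $x_3$. Hence
\[
|(\Pg(v),m-q)|=|(\Pg(v),\bar m-q)|\le\|\gamma\|_3\|\sigma\|_2\|\bar m-q\|_6\lesssim N\mu^{1/2}D.
\]

Inserting these bounds into \eqref{eq:L3} and applying Young's inequality, we arrive at
\[
\ddt\mu^3+D^2\le C(1+N^2+|\varphi|^2)(1+\mu^3).
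\]
By \eqref{eq:N} and Gr\"onwall's inequality,
\begin{equation}\label{eq:D}
\int_0^\tau D^2\dd t\le C_K.
\end{equation}
We use this bound through $\|v\|_9^{3/2}=\||v|^{3/2}\|_6\lesssim\||v|^{3/2}\|_{H^1}\lesssim D$. With \eqref{eq:GN}, it gives for all $k\in H^1$ and $\eta>0$
\begin{equation}\label{eq:serrin}
\big\||v||k|\big\|_2\le\|v\|_9\|k\|_{18/7}\le CD^{2/3}\|k\|_2^{2/3}\|k\|_{H^1}^{1/3}\le\eta\|k\|_{H^1}+C_\eta D\|k\|_2 .
\end{equation}

\subsection{$H^1$-estimate for the velocity}\label{sub:H1}
We start with $z\coloneqq\partial_3v\in L^2(0,\tau;H^1_0)$. Differentiate \eqref{eq:v} in $x_3$. Since $\partial_3\hhp=\partial_3$, and since $\Pg(v)$ and $b_\h\coloneqq(b^1,b^2)$ do not depend on $x_3$, we get in $(H_0^1)^*$
\[
z'-\Delta z+(U\cdot\nabla)z=-(z\cdot\nabla_\h)v+(\Div_\h v)z+(b_\h\cdot\nabla_\h)z+\partial_3(b^3z+f)+\partial_3g.
\]
Test with $z$. The term $(U\cdot\nabla)z$ drops out. After a horizontal integration by parts, the first two terms on the right contribute at most $C\int_\OO|v||z||\nabla z|\dd x$. Hence, by \eqref{eq:data},
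\[
\frac12\ddt\|z\|_2^2+\|\nabla z\|_2^2\le C\Big(\big\||v||z|\big\|_2+|\varphi|\|z\|_2+N\Big)\|\nabla z\|_2+C|\varphi|N\|z\|_2 .
\]
With \eqref{eq:serrin} and Young's inequality, this becomes
\[
\ddt\|z\|_2^2+\|z\|_{H^1}^2\le C(1+N^2+D^2+|\varphi|^2)(1+\|z\|_2^2).
\]
By \eqref{eq:N}, \eqref{eq:D} and Gr\"onwall's inequality,
\begin{equation}\label{eq:z}
\sup_{t\le\tau}\|z\|_2^2+\int_0^\tau\|z\|_{H^1}^2\dd t\le C_K.
\end{equation}

Next we use the energy identity for $\|v\|_{H^1}^2$. The control term is paired with $v$ in $H^1$, and the other terms are paired with $(1-\Delta)v$ in $L^2$. By \eqref{eq:growth},
\[
\frac12\ddt\|v\|_{H^1}^2+c\|v\|_{H^2}^2\le C\big(\|(U\cdot\nabla)v\|_2+\|\Pg(v)\|_2+N\big)\|v\|_{H^2}+C|\varphi|\big(N+\|v\|_{H^2}\big)\|v\|_{H^1}.
\]
Write $(U\cdot\nabla)v=(v\cdot\nabla_\h)v+w(v)z$. Apply \eqref{eq:serrin} to the first summand, \eqref{eq:aniso} to the second, and \eqref{eq:r}--\eqref{eq:Pg} to $\Pg(v)$. This gives
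\[
\|(U\cdot\nabla)v\|_2+\|\Pg(v)\|_2\le\eta\|v\|_{H^2}+C_\eta\big(D+\|z\|_2\|z\|_{H^1}\big)\|v\|_{H^1}+C_\eta N.
\]
For small $\eta$ we conclude that
\[
\ddt\|v\|_{H^1}^2+c\|v\|_{H^2}^2\le CN^2+C\big(D^2+\|z\|_2^2\|z\|_{H^1}^2+|\varphi|^2\big)\|v\|_{H^1}^2 .
\]
In view of \eqref{eq:N}, \eqref{eq:D} and \eqref{eq:z}, Gr\"onwall's inequality bounds $v$ in $C([0,\tau];H^1)\cap L^2(0,\tau;H^2)$. The required bounds for $\theta$ were obtained in Subsection \ref{sub:L2}. This proves \eqref{eq:apriori}.

\subsection{Well-posedness and continuity in the control}

\begin{proof}[Proof of Proposition \ref{prop:skel}]
\emph{Uniqueness.} For two solutions on $[0,\tau]$, the function $e$ in \eqref{eq:e} vanishes by Lemma \ref{lem:itoformula}. They coincide by Lemma \ref{lem:stab}.

\emph{Existence.} This is the usual contraction argument. Let $J\subset[0,T]$ be an interval, and suppose that $\|u_i(t)\|_H\le R$ on $J$ for $i=1,2$. Measure $F$ and $B_v\varphi$ in $L^2(J;V^*)$, and $B_\theta\varphi$ in $L^1(J;H)$. Then Lemma \ref{lem:lip} gives
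\begin{equation}\label{eq:contr}
\|F^\varphi(u_1)-F^\varphi(u_2)\|_{S(J)}\le\big(\eta+C_{R,\eta}(\nu+\nu^2)\big)\big(\|\hat u\|_{L^\infty(J;H)}+\|\hat u\|_{L^2(J;V)}\big),
\end{equation}
where $\nu\coloneqq\|a\|_{L^2(J)}+\|\varphi\|_{L^2(J;\ell^2)}$. By \eqref{eq:contr} with $u_2=0$ and by \eqref{eq:B}, the map $F^\varphi$ sends bounded subsets of $L^\infty(J;H)\cap L^2(J;V)$ to bounded subsets of $S(J)$, uniformly for $\|\varphi\|\le K$.

Fix a starting time $s<T$ and an initial value in $H$. Let $u_*\in\MRs(s,T)$ solve $u_*'+Au_*=0$ with this initial value. For $J=[s,s']$ and $u\in\MRs(J)$, let $\Phi(u)$ solve $y'+Ay=F^\varphi(u)$ with the same initial value, see Lemma \ref{lem:linear}. Consider the closed ball of radius $\varrho\le1$ around $u_*$ in $\MRs(J)$. On this ball we may take $R=1+\|u_*\|_{C([s,T];H)}$, and
\[
\nu\le|J|^{1/2}+2\|u_*\|_{L^2(J;V)}+\|\varphi\|_{L^2(J;\ell^2)}+2\varrho .
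\]
Choose first $\eta$, then $\varrho$, and then $|J|$ small. By \eqref{eq:contr}, $\Phi$ is then $\frac12$-Lipschitz on the ball, and
\[
\|\Phi(u_*)-u_*\|_{\MRs(J)}\le C\|F^\varphi(u_*)\|_{S(J)}\le\varrho/2.
\]
So $\Phi$ has a fixed point, which is a local solution.

Let $T^*\le T$ be the supremum of all $\tau$ for which \eqref{eq:skel} has a solution on $[0,\tau]$. By uniqueness, these solutions define a function $u$ on $[0,T^*)$. By \eqref{eq:apriori}, $u\in L^\infty(0,T^*;H)\cap L^2(0,T^*;V)$, and hence $F^\varphi(u)\in S(0,T^*)$. Lemma \ref{lem:linear} extends $u$ to a solution on $[0,T^*]$. If $T^*<T$, we could restart at $T^*$. Thus $T^*=T$, and \eqref{eq:apriori} is the asserted uniform bound.

\emph{Continuity.} Let $\varphi^j\to\varphi$ weakly, and put $u\coloneqq u^\varphi$ and $\hat u_j\coloneqq u^{\varphi^j}-u$. The controls $\varphi^j$ are bounded. Hence $(\hat u_j)$ is bounded in $\MRs(0,T)$, and $(\hat u_j')$ is bounded in $S(0,T)\subset L^1(0,T;V^*)$. We have
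\[
\hat u_j'+A\hat u_j=F^{\varphi^j}(u^{\varphi^j})-F^{\varphi^j}(u)+B(u)(\varphi^j-\varphi).
\]
So Lemma \ref{lem:itoformula} and Lemma \ref{lem:stab}, with control $\varphi^j$, give
\begin{equation}\label{eq:weak}
\|\hat u_j\|_{\MRs(0,T)}^2\le C_R\sup_{t\le T}\Big|\int_0^t\big(\varphi^j-\varphi,B(u)^*\hat u_j\big)_{\ell^2}\dd s\Big|
\end{equation}
for some $R$ independent of $j$.

By Lemma \ref{lem:AL}, every subsequence has a further subsequence along which $\hat u_j(t)$ converges in $H$ for a.e.\ $t$. By \eqref{eq:B} and dominated convergence, $B(u)^*\hat u_j$ then converges in $L^2(0,T;\ell^2)$ to some $k$. Replacing $B(u)^*\hat u_j$ by $k$ changes the right-hand side of \eqref{eq:weak} by $o(1)$. The set $\{\mathbf 1_{[0,t]}k:t\le T\}$ is compact in $L^2(0,T;\ell^2)$, and weak convergence is uniform on compact sets. So the right-hand side tends to $0$ along this subsequence. It follows that $\hat u_j\to0$ in $\MRs(0,T)$.
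\end{proof}

\section{Controlled stochastic equation}\label{sec:control}

\begin{proof}[Proof of Proposition \ref{prop:control}]
By uniqueness, $u^\varphi$ coincides on $[0,t]$ with the skeleton solution for the control $\mathbf 1_{[0,t]}\varphi$. The solution map is continuous, so $u^\varphi$ is adapted. As it has continuous paths, it is progressively measurable. Let $\hat u\coloneqq X-u^\varphi$ and
\[
\tau\coloneqq T\wedge\inf\big\{t:\ \|\hat u\|_{\MRs(0,t)}\ge1\ \text{ or }\ \|\varphi\|_{L^2(0,t;\ell^2)}\ge K+1\big\}.
\]
Both norms are adapted, continuous in $t$ and zero at $t=0$. Thus $\tau$ is a stopping time, $\|\hat u\|_{\MRs(0,\tau)}\le1$ and $\|\mathbf 1_{[0,\tau]}\varphi\|\le K+1$. By Proposition \ref{prop:skel}, the norms of $u^\varphi$ and of $X=u^\varphi+\hat u$ in $\MRs(0,\tau)$ are bounded by a deterministic constant $C_K$. With \eqref{eq:B} and the boundedness of $L$, we obtain
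\begin{equation}\label{eq:stopped}
\int_0^\tau\Big(|\langle LX,\hat u\rangle|+\|B(X)\|_{\HS}^2\Big)\dd s\le C_K\qquad\text{a.s.}
\end{equation}

By It\^o's formula (Lemma \ref{lem:itoformula}), the function \eqref{eq:e} for $u_1=X$ and $u_2=u^\varphi$ equals
\[
e(t)=\eps\int_0^t\Big(2\langle LX,\hat u\rangle+\|B(X)\|_{\HS}^2\Big)\dd s+2\sqrt\eps\int_0^t(\hat u,B(X)\dd W)_H .
\]
By \eqref{eq:stopped}, the last integral has quadratic variation at most $C_K$ at time $\tau$. Applying Lemma \ref{lem:stab} pathwise, and then Doob's inequality, we get
\[
\E\|\hat u\|_{\MRs(0,\tau)}^2\le C_K\,\E\sup_{t\le\tau}|e(t)|\le C_K\sqrt\eps .
\]
Suppose that $\|\varphi\|\le K$ and $\|\hat u\|_{\MRs(0,T)}\ge\lambda$. Then either $\tau=T$ or $\|\hat u\|_{\MRs(0,\tau)}=1$. In both cases $\|\hat u\|_{\MRs(0,\tau)}\ge\lambda$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of the LDP for Stratonovich noise}

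\begin{proof}[Proof of Theorem \ref{th:strat}]
By Theorem \ref{th:L}, it suffices to show that $L_{\rm S}\in\mathcal L(V,V^*)$. By the Cauchy--Schwarz inequality in $n$ and by \eqref{eq:phi}, the first component of \eqref{eq:LS} has $L^2$-norm at most
\[
\|\phi\|_\infty\|\hhp[(\phi\cdot\nabla)v]\|_{H^1}\lesssim\|v\|_{H^2}.
\]
The second component, applied to $\chi\in H^1$, is bounded by
\[
\|\psi\|_\infty\|\nabla\theta\|_2\big(\|\psi\|_\infty\|\nabla\chi\|_2+\|\Div\psi\|_3\|\chi\|_6\big)\lesssim\|\theta\|_{H^1}\|\chi\|_{H^1}.\qedhere
\]
\end{proof}

Only the boundedness of the correction was used. So Theorem \ref{th:L} applies equally to the correction as it is written out in \cite[\S6]{AT}, which is bounded by the same H\"older estimates. Theorem \ref{th:intro} is the case $\kappa=1$, $F_v=0$, $F_\theta=0$ of Theorem \ref{th:strat}.

\appendix

\section{General tools}\label{app}

Let $(V,H,V^*)$ be any Gelfand triple of separable Hilbert spaces, and define $\MRs$ and $S$ as before. The first three lemmas are classical.

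\begin{lemma}[It\^o's formula; \cite{Pa}, see also {\cite[App.\ A]{TV24}}]\label{lem:itoformula}
Let $u,k_1,k_2,g$ be progressively measurable, with paths in $L^2(0,T;V)$, $L^2(0,T;V^*)$, $L^1(0,T;H)$ and $L^2(0,T;\HS)$, respectively. Suppose that $u(0)\in H$ and $\dd u=(k_1+k_2)\dd t+g\dd W$. Then $u$ has a version with paths in $C([0,T];H)$, and
\[
\dd\|u\|_H^2=\big(2\langle k_1+k_2,u\rangle+\|g\|_{\HS}^2\big)\dd t+2(u,g\dd W)_H .
\]
The case $g=0$ is the deterministic energy identity.
\end{lemma}

\begin{lemma}[Linear equations; {\cite[Ch.\ 3]{LM}}, see also {\cite[\S3]{TV24}}]\label{lem:linear}
Let $A\colon[0,T]\to\mathcal L(V,V^*)$ be bounded, with $A(\cdot)u$ measurable and $\langle A(t)u,u\rangle\ge c\|u\|_V^2-C\|u\|_H^2$ for all $u\in V$. Let $J=[s,s']\subset[0,T]$, $y_s\in H$ and $k\in S(J)$. Then $y'+Ay=k$, $y(s)=y_s$ has a unique solution in $\MRs(J)$, and
\[
\|y\|_{\MRs(J)}\lesssim\|y_s\|_H+\|k\|_{S(J)}
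\]
with a constant independent of $J$.
\end{lemma}

\begin{lemma}[Compactness; {\cite[Cor.\ 4]{Si}}]\label{lem:AL}
Suppose that $V\hookrightarrow H$ is compact. A sequence that is bounded in $L^2(0,T;V)$, and whose time derivatives are bounded in $L^1(0,T;V^*)$, is relatively compact in $L^2(0,T;H)$.
\end{lemma}

The last lemma is a special case of Girsanov's theorem under finite entropy \cite{Fo,Le}. The argument is that of \cite{Le}, written for a cylindrical Brownian motion.

\begin{lemma}[Conditioning]\label{lem:cond}
Let $\Gamma$ be an event with $p\coloneqq\Prob(\Gamma)>0$, and let $\wt\Prob\coloneqq\Prob(\,\cdot\mid\Gamma)$. There is a predictable $\ell^2$-valued process $\vartheta$ with $\frac12\wt\E\|\vartheta\|^2\le\log(1/p)$ such that $W-\int_0^\cdot\vartheta\dd s$ is a cylindrical Brownian motion on $[0,T]$ under $\wt\Prob$.
\end{lemma}

\begin{proof}
Let $\chi$ be a bounded elementary predictable process with finitely many nonzero coordinates, and put $Z\coloneqq\int_0^T\chi\dd W-\frac12\|\chi\|^2$. Since $\E\exp Z=1$ and $\wt\Prob\le\Prob/p$, Jensen's inequality gives $\wt\E Z\le\log(1/p)$. Apply this to all real multiples of $\chi$ and optimize, to get
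\[
\Big|\wt\E\int_0^T\chi\dd W\Big|^2\le2\log(1/p)\,\wt\E\|\chi\|^2 .
\]
By the Riesz representation theorem, there is a predictable $\vartheta$ with $\wt\E\|\vartheta\|^2\le2\log(1/p)$ and
\[
\wt\E\int_0^T\chi\dd W=\wt\E\int_0^T(\chi,\vartheta)_{\ell^2}\dd s\qquad\text{for all such }\chi.
\]
Take for $\chi$ the $n$-th unit vector times $\mathbf 1_{(s,t]\times\Gamma'}$, with $\Gamma'\in\mathcal F_s$. This shows that $\wt\beta^n\coloneqq\beta^n-\int_0^\cdot\vartheta_n\dd s$ is a continuous $\wt\Prob$-martingale. Quadratic covariations are limits in probability and are not affected by continuous terms of finite variation. Hence $[\wt\beta^n,\wt\beta^k]_t=\delta_{nk}t$ under $\wt\Prob$, and L\'evy's characterization finishes the proof.
\end{proof}

\end{document}
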